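# A matrix model for the full equivariant Gromov–Witten theory of $\mathbb P^1$ and its orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov and Bertola–Ruzza found a Kontsevich-type matrix integral for the stationary sector of the Gromov–Witten theory of $\mathbb P^1$. We add a Gaussian term to the potential and allow the external matrix to have eigenvalues of both signs. We prove that the resulting convergent integral computes the entire equivariant descendant potential. Large positive eigenvalues give insertions at $0$, and large negative eigenvalues give insertions at $\infty$. In particular, the integral computes all ordinary invariants with descendants of the identity. The theorem holds for every orbifold line $\mathbb P^1_{a,b}$, with all twisted sectors.

## 1. Introduction

### 1.1. Previous results

Alexandrov [A, Theorem 1] considered the descendants $\tau_k(\omega)$ of the point class of $\mathbb P^1$, together with $\tau_0(1)$. He proved that their generating function is the expansion of a Kontsevich-type integral with potential $e^Y-qe^{-Y}$. Bertola and Ruzza [BR] found the stationary model independently, and a similar model was proposed in [ADKMV]. A deformation covers the stationary theory with one relative point or one orbifold point [A, §4]; see also [CG].

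These models are non-equivariant. They contain neither $\tau_k(1)$ for $k\ge1$ nor descendants of twisted sectors. The introduction of [A] proposes the extensions to the full, equivariant and orbifold theories as further problems.

Beyond the stationary sector, Kontsevich-type models are known in degree zero, where the theory of $\mathbb P^1$ reduces to Hodge integrals [A2]. In all degrees the full theory has other descriptions: operator formulas [OP, J], topological recursion [FLZ, T, L], and Nekrasov's formula [N], which involves a sum over partitions. The large-$N$ model proposed in [EY] is of a different type. To my knowledge, no Kontsevich-type integral was known for the full theory. Theorem 1 provides one for all three extensions.

### 1.2. The generating function

Fix integers $a,b\ge1$. Let $\mathbb P^1_{a,b}$ be the projective line with orbifold points of order $a$ at $0$ and $b$ at $\infty$. Let $\mathbb C^*$ act with weight $\epsilon$ on the tangent line of the coarse curve at $0$.

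For $1\le\gamma<a$, let $\phi_\gamma$ be the unit of the twisted sector of age $\gamma/a$ at $0$. Let $\phi_a$ be the equivariant class of the stack point $0$; it restricts to $\epsilon/a$ at $0$ and to zero at $\infty$. Define $\phi^*_1,\dots,\phi_b^*$ at $\infty$ in the same way. These classes form a basis of the equivariant Chen–Ruan cohomology over $\mathbb K=\mathbb Q(\epsilon)$, and
$$a\phi_a-b\phi_b^*=\epsilon\cdot1. \tag{1}$$

Let $\psi$ be the cotangent class of the coarse source curve and $d$ the degree of the coarse map. Put
$$\mathbf t=\sum_{k\ge0}\sum_{\gamma=1}^a t_{ak+\gamma}\phi_\gamma\psi^k,\qquad \mathbf t^*=\sum_{k\ge0}\sum_{\gamma=1}^b t^*_{bk+\gamma}\phi^*_\gamma\psi^k,$$
$$Z(\mathbf t,\mathbf t^*)=\exp\sum_{g,d\ge0}\sum_{\ell\ge1}\frac{\hbar^{2g-2}q^d}{\ell!}\big\langle(\mathbf t+\mathbf t^*)^{\otimes\ell}\big\rangle^{\mathbb P^1_{a,b}}_{g,d}.$$
This is the full equivariant descendant potential, normalized by $Z(0,0)=1$.

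Set $\deg\phi_\gamma=\gamma/a$ and $\deg\phi^*_\gamma=\gamma/b$. An invariant with homogeneous insertions $\varphi_i\psi^{k_i}$ is a homogeneous polynomial in $\epsilon$ of degree
$$\sum_i(k_i+\deg\varphi_i-1)-(2g-2)-d(1/a+1/b). \tag{2}$$
Hence every coefficient of $Z$ lies in $\mathbb Q[\epsilon,q,\hbar^{\pm2}]$.

### 1.3. The integral

Let $\hbar,Q>0$, $\epsilon\in\mathbb R$, $N,M\ge0$ and $n=N+M$. Write $\Delta(y)=\prod_{i<j}(y_i-y_j)$. On Hermitian $n\times n$ matrices $Y=\Omega\,\mathrm{diag}(y)\,\Omega^{-1}$ we use the measure of [A],
$$\mathcal DY=\frac{\Delta(y)\prod_{i<j}2\sinh\frac{y_i-y_j}2}{(2\pi)^{n/2}\prod_{k=1}^nk!}\,d\Omega\,dy .$$
Here $y\in\mathbb R^n$, and $d\Omega$ is the Haar probability measure on $U(n)$. Define
$$V(y)=\frac{e^{ay}}a+\frac{Q^be^{-by}}b-\frac{\epsilon y^2}2,\qquad 
\mathcal J=\int\mathcal DY\,\exp\mathrm{Tr}\Big(\frac{AY-V(Y)}\hbar+\frac{N-M}2\,Y\Big). \tag{3}$$

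The external matrix $A=\mathrm{diag}(x_1,\dots,x_n)$ depends on large positive parameters $\lambda_1,\dots,\lambda_N,\mu_1,\dots,\mu_M$ through the following table.

| | $i\le N$ | $i=N+j$ |
|---|---|---|
| $z_i$ | $\lambda_i$ | $\mu_j$ |
| $\eta_i$ | $\log\lambda_i$ | $\log(Q/\mu_j)$ |
| $x_i$ | $\lambda_i^a-\epsilon\eta_i$ | $-\mu_j^b-\epsilon\eta_i$ |
| $v_i$ | $a\lambda_i^a-\epsilon$ | $b\mu_j^b-\epsilon$ |
| $S_i$ | $\lambda_i^a(\eta_i-1/a)-\epsilon\eta_i^2/2$ | $-\mu_j^b(\eta_i+1/b)-\epsilon\eta_i^2/2$ |

The normalizing factor is
$$\mathcal N=(-1)^{\binom M2}\,\frac{\hbar^{n^2/2}}{Q^{M^2/2}}\,\frac{\Delta(\lambda)\Delta(\mu)}{\Delta(x)}\prod_{i=1}^n\Big(\frac{z_i}{v_i}\Big)^{1/2}e^{S_i/\hbar}.$$
Finally, put $\zeta=e^{\pi\sqrt{-1}/b}$, and for $k\ge0$, $1\le\gamma\le a$ put
$$\xi^a_{ak+\gamma}(z)=\Big(\frac{z}{\epsilon-az^a}\frac d{dz}\Big)^k\frac{az^{a-\gamma}}{az^a-\epsilon}.$$

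**Theorem 1.**

(a) *The integral $\mathcal J$ converges absolutely, and*
$$\mathcal J/\mathcal N\sim Z(\mathbf t,\mathbf t^*),$$
*where*
$$q=\zeta Q,\qquad t_m=\hbar\sum_{i=1}^N\xi^a_m(\lambda_i),\qquad t^*_m=-\hbar\,\zeta^{-m}\sum_{j=1}^M\xi^b_m(\mu_j). \tag{4}$$
*Precisely, write $Z=\sum_LZ_L$ after the substitution (4), with $Z_L$ homogeneous of degree $L$ in the $\lambda_i^{-1},\mu_j^{-1}$. Let $(\lambda,\mu)=R(\lambda^0,\mu^0)$, with fixed positive entries that are distinct within each block. Then for every $L_0$,*
$$\mathcal J/\mathcal N=\sum_{L<L_0}Z_L+O(R^{-L_0})\qquad(R\to\infty).$$

(b) *Give $t_m$ and $t_m^*$ weight $m$. The expansion determines every coefficient of $Z$ of weight at most $\min(N,M)$.*

The coefficients of $Z$ are polynomial in $q$, so restricting $q$ to a ray loses no information.

For $a=b=1$, $\epsilon=0$ and $M=0$ we have $V=e^y-qe^{-y}$ and $\xi_{k+1}=k!\,z^{-k-1}$. This recovers [A, Theorem 1], with the unmarked factor $e^{q/\hbar^2}$ removed. The dependence on $\tau_0(1)$ there follows from the string equation.

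**Corollary 2.** *For any one fixed $\epsilon\ne0$, the integrals (3) determine all non-equivariant descendant invariants of $\mathbb P^1_{a,b}$, including those with arbitrarily many insertions $\tau_k(1)$.*

*Proof.* By (1), Theorem 1 gives all invariants with insertions from $1,\phi_1,\dots,\phi_{a-1},\phi_1^*,\dots,\phi_b^*$. These classes lift a basis of ordinary Chen–Ruan cohomology. When the ordinary dimension constraint holds, the degree (2) is zero, so the equivariant and ordinary invariants are equal. ∎

Section 7 gives an equivariant and orbifold extension of the relative model [A, Theorem 2].

The main step of the proof is an integral formula for the localization vertex (Proposition 7). After substituting (4), the vertex is rational in the parameters at each order in $\hbar$. We need its expansion at infinity, but we identify it at zero, where it is given by Hurwitz numbers. Comparing two expansions on the Lambert curve is an idea familiar from Kazarian [K]. Related formal Gaussian integrals appear in [ABDKS].

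## 2. Cited results

Until Section 6 all series are formal, with coefficients in $\mathbb K$. Put $\beta=-\hbar/\epsilon$.

### 2.1. Localization

Let $\mathbb E$ be the Hodge bundle on $\overline{\mathcal M}_{g,\gamma}(B\mathbb Z_a)$ associated with the standard character, as in [JPT]. For $2g-2+\ell>0$, the correlators of the chart $[\mathbb C/\mathbb Z_a]$ are
$$\langle\phi_{\gamma_1}\psi^{k_1},\dots,\phi_{\gamma_\ell}\psi^{k_\ell}\rangle_g=\Big(\frac\epsilon a\Big)^{g-1+\sum\gamma_i/a}\int_{\overline{\mathcal M}_{g,\gamma}(B\mathbb Z_a)}\sum_j\Big(-\frac a\epsilon\Big)^jc_j(\mathbb E)\prod_i\psi_i^{k_i}. \tag{5}$$
The unit of this chart is $\mathbf 1=(a/\epsilon)\phi_a$.

Let $\chi_d=1$ if $a\mid d$, and $\chi_d=0$ otherwise. For $d\ge1$, let $\bar d\in\{1,\dots,a\}$ be congruent to $-d$ modulo $a$, and put
$$\alpha_d=\frac{(d/\epsilon)^{\lfloor d/a\rfloor}}{\lfloor d/a\rfloor!},\qquad E_d=\alpha_d\,\frac{a\,\phi_{\bar d}}{\epsilon/d-\psi}.$$
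An unstable vertex has one edge, two edges, or one marking and one edge. Its weight is, respectively,
$$\begin{aligned}
\langle E_d\rangle_0&=\chi_d\,\alpha_d\,\epsilon/d,\\
\langle E_d,E_{d'}\rangle_0&=\chi_{d+d'}\,\alpha_d\alpha_{d'}\,(a/\epsilon)^{1-\chi_d}\,\frac{dd'}{d+d'},\\
(\phi_\gamma\psi^k\,|\,E_d)&=\chi_{d-\gamma}\,\alpha_d\,(\epsilon/a)^{\chi_d}(-\epsilon/d)^k.
\end{aligned}\tag{6}$$

Virtual localization [GP] expresses the potential as a sum over bipartite graphs, divided by automorphisms, with the following weights.

- An edge of degree $d$ has weight $\hbar^2q^d/d$.
- A genus $g$ vertex over $0$ has weight $\hbar^{2g-2}$ times the correlator of its markings and one $E_d$ for each incident edge.
- A vertex over $\infty$ has the same weight with $(a,\epsilon)$ replaced by $(b,-\epsilon)$.

See [OP, §1] for $a=b=1$, and [J, Chapter 3] and [JPT, §2] for orbifolds. The factors $\alpha_d$ come from sections of the tangent bundle along an edge. A node of order $r$ contributes the gluing multiplicity $a/r$, the smoothing factor $r/(\epsilon/d-\psi)$, and a further $\epsilon/a$ if it is untwisted. These combine to give $E_d$.

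To package the sum, put $\mathbf e(p)=\sum_{d\ge1}p_dE_d/d$. Let $F(\mathbf u)=\sum\hbar^{2g-2}\langle\mathbf u^{\otimes\ell}\rangle_g/\ell!$, summed over stable $(g,\ell)$ with $\ell\ge1$. Define
$$\log\mathcal V(\mathbf t;p)=F(\mathbf t-\hbar\mathbf e(p))-\frac{\langle\mathbf e(p)\rangle_0}\hbar+\frac{\langle\mathbf e(p),\mathbf e(p)\rangle_0}2-\frac{(\mathbf t\,|\,\mathbf e(p))}\hbar. \tag{7}$$
Define $\mathcal V^*$ by replacing $(a,\epsilon,\hbar)$ with $(b,-\epsilon,-\hbar)$. This replacement leaves $\beta$ unchanged.

Let $\{f,f'\}$ be the result of substituting $-dq^d\partial/\partial p_d$ for $p_d$ in $f$, applying this operator to $f'$, and setting $p=0$. Each contraction has weight $(-\hbar/d)(\hbar/d)(-dq^d)=\hbar^2q^d/d$. By Wick's formula, the graph sum is therefore
$$Z_\emptyset\, Z(\mathbf t,\mathbf t^*)=\{\mathcal V(\mathbf t;p),\mathcal V^*(\mathbf t^*;p)\}, \tag{8}$$
where $Z_\emptyset$ is the right side at $\mathbf t=\mathbf t^*=0$.

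### 2.2. Hurwitz numbers

Regard the $p_d$ as power sums. Define operators on Schur functions by $Ks_\nu=\mathrm{ct}(\nu)s_\nu$ and $Ds_\nu=|\nu|s_\nu$, where
$$\mathrm{ct}(\nu)=\tfrac12\sum_i\big[(\nu_i-i+\tfrac12)^2-(-i+\tfrac12)^2\big]$$
is the sum of the contents of $\nu$.

Let $H_g(\kappa,\nu)$ be the connected double Hurwitz number. It has $r=2g-2+\ell(\kappa)+\ell(\nu)$ simple branch points. Frobenius' formula states
$$\exp\sum_{g,\kappa,\nu}\frac{\beta^r}{r!}H_g(\kappa,\nu)\,p'_\kappa p_\nu=e^{\beta K}\exp\sum_d\frac{p_dp'_d}d.$$

The orbifold ELSV formula [JPT, Theorem 1, with $\gamma=\emptyset$] reads, in our notation and including the unstable cases,
$$\frac{\langle E_{\nu_1},\dots,E_{\nu_\ell}\rangle_g}{|\mathrm{Aut}\,\nu|\prod_i\nu_i}=\frac{H_g((a,\dots,a),\nu)}{\epsilon^r\,r!}.$$
Both sides are zero unless $a$ divides $|\nu|$. Taking $p'_d=-\delta_{d,a}/\hbar$ gives
$$\mathcal V(0;p)=e^{\beta K}e^{-p_a/(a\hbar)}. \tag{9}$$

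## 3. Three lemmas

Put $\sigma_N=\frac12\sum_{k=1}^N(k-\frac12)^2=N^3/6-N/24$.

**Lemma 3.** $\ \mathcal V(-N\hbar\mathbf 1;p)=e^{\beta(K+ND+\sigma_N)}e^{-p_a/(a\hbar)}$.

*Proof.* By the string equation, inserting $\mathbf 1$ into a stable correlator of $E_{\nu_1},\dots,E_{\nu_\ell}$ and copies of $\mathbf 1$ multiplies it by $|\nu|/\epsilon$. This rule also holds for the unstable weights. Indeed, each nonempty three-pointed genus zero moduli space has degree $1/a$, so (5) and (6) give
$$(\mathbf 1|E_d)=\tfrac d\epsilon\langle E_d\rangle_0,\quad\langle\mathbf 1,\mathbf 1,E_d\rangle_0=\tfrac d\epsilon(\mathbf 1|E_d),\quad\langle\mathbf 1,E_d,E_{d'}\rangle_0=\tfrac{d+d'}\epsilon\langle E_d,E_{d'}\rangle_0.$$
Thus, in the terms of (7) that involve $p$, setting $\mathbf t=-N\hbar\mathbf 1$ multiplies $p_d$ by $e^{\beta Nd}$.

The remaining term is $F(-N\hbar\mathbf 1)$. Here $\mathrm{rank}\,\mathbb E\le g$, so $\langle\mathbf 1^{\otimes\ell}\rangle_g=0$ unless $3g-3+\ell\le g$. The two surviving values are $\langle\mathbf 1,\mathbf 1,\mathbf 1\rangle_0=1/\epsilon$ and $\langle\mathbf 1\rangle_1=-1/(24\epsilon)$. For the second, only the component with trivial monodromy contributes, and there $\int c_1(\mathbb E)=1/(24a)$. Hence $F(-N\hbar\mathbf 1)=\beta\sigma_N$. Now use (9). ∎

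Next put
$$X=ze^{-z^a/\epsilon},\qquad\rho=1-\frac{az^a}\epsilon,\qquad\theta=X\partial_X=\frac z\rho\,\partial_z,\qquad\boldsymbol\xi(z)=\sum_{k,\gamma}\xi^a_{ak+\gamma}(z)\phi_\gamma\psi^k.$$
Write $\mathbf e_X=\sum_dX^dE_d/d$. Let $[\,\cdot\,]_{<0}$ and $[\,\cdot\,]_{\ge0}$ denote the polar and regular parts of a Laurent series in $z$.

**Lemma 4.** *As Taylor series at $z=0$:*

1. $\boldsymbol\xi(z)=-\mathbf 1-\mathbf e_X$.
2. $(\mathbf 1|\mathbf e_X)=z^a/\epsilon$, *and* $\langle\mathbf e_X\rangle_0=f_0(z):=z^a/a-z^{2a}/(2\epsilon)$.
3. $\langle\mathbf e_{X_1},\mathbf e_{X_2}\rangle_0=\log\dfrac{z_1^{-1}-z_2^{-1}}{X_1^{-1}-X_2^{-1}}$. *On the diagonal this equals* $\log\dfrac X{z\rho}$.
4. $(\mathbf 1|E_d)+\langle\mathbf e_X,E_d\rangle_0=[X^{-d}]_{\ge0}$.

*With $\boldsymbol\xi$ expanded at $z=\infty$ instead:*

5. $(\boldsymbol\xi(z)|E_d)=[X^{-d}]_{<0}$.

*Proof.* Since $dX/X=\rho\,dz/z$, the coefficient of $X^d$ in $z^m/\rho$ is $\mathrm{Res}_{z=0}\,z^{m-d-1}e^{dz^a/\epsilon}dz$. Therefore
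$$\sum_{d\ge1,\ d\equiv m\ (a)}\alpha_dX^d=\frac{z^m}\rho-\delta_{m,0}\qquad(0\le m<a). \tag{10}$$

We have $E_d/d=(a/\epsilon)\alpha_d\phi_{\bar d}\sum_k(d\psi/\epsilon)^k$ and $\xi^a_{ak+\gamma}=-(a/\epsilon)(\theta/\epsilon)^k(z^{a-\gamma}/\rho)$. Part 1 follows from (10).

For part 2, (6) and (10) give $\theta(\mathbf 1|\mathbf e_X)=1/\rho-1=\theta(z^a/\epsilon)$. Then $\theta\langle\mathbf e_X\rangle_0=\epsilon(\mathbf 1|\mathbf e_X)=\theta f_0$. All constant terms vanish.

For part 3, apply $\theta_1+\theta_2$. The right side becomes
$$1-\frac{z_2\rho_2-z_1\rho_1}{(z_2-z_1)\rho_1\rho_2}=\frac{(a/\epsilon)\sum_{m=1}^{a-1}z_1^mz_2^{a-m}+(a/\epsilon)^2z_1^az_2^a}{\rho_1\rho_2}.$$
By (6) and (10), the left side becomes the same expression. Both sides of part 3 vanish at the origin, so they are equal.

For parts 4 and 5, write $d=al+\gamma$ with $1\le\gamma\le a$, and put
$$R_d=d\,\alpha_d(a/\epsilon)^{1-\chi_d}z^{a-\gamma}/\rho.$$
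Apply $\rho(d+\theta)=z\partial_z+d-daz^a/\epsilon$ to $[X^{-d}]_{<0}=\sum_{j=0}^l(d/\epsilon)^jz^{aj-d}/j!$. The sum telescopes and gives $(d+\theta)[X^{-d}]_{<0}=-R_d$. Since $(d+\theta)X^{-d}=0$, we also have $(d+\theta)[X^{-d}]_{\ge0}=R_d$.

By (6) and (10), $d+\theta$ sends the left side of part 4 to $R_d$. The left side of part 5 is $\alpha_d(\epsilon/a)^{\chi_d}\sum_k(-\theta/d)^k\xi^a_\gamma$. This converges in $\mathbb K[[z^{-1}]]$, and $d+\theta$ sends it to $-R_d$. Finally, $d+\theta$ is injective on $\mathbb K[[z]]$ and on $\mathbb K[[z^{-1}]]$, as one sees from leading terms. ∎

For variables $X_1,\dots,X_N$, write $[X]_d=\sum_iX_i^d$. Define
$$(\Gamma f)(p,X)=\Delta(X)\exp\Big(-\sum_{d,i}\frac{p_d}dX_i^{-d}\Big)f(p+[X]).$$
Let $T$ be the linear operator that multiplies $\prod_iX_i^{m_i}$ by $\exp\big(\frac\beta2\sum_i(m_i+\frac12)^2\big)$.

**Lemma 5.** $\ \Gamma\,e^{\beta(K+ND+\sigma_N)}=e^{\beta K}\,T\,\Gamma$.

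*Proof.* Bernstein's operator $B(X)=\exp(\sum p_dX^d/d)\exp(-\sum X^{-d}\partial_{p_d})$ satisfies $B(X)s_\kappa=\sum_{m\in\mathbb Z}X^ms_{(m,\kappa)}$ [M, I.5, Example 29]. Here Schur functions of integer sequences are defined by the Jacobi–Trudi determinant.

The adjoint of $\Gamma$ for the Hall inner product is $\prod_iX_i^{N-i}\,B(X_1)\cdots B(X_N)$. So $s_\kappa\prod X_i^{m_i}$ occurs in $\Gamma s_\nu$ only if
$$(m_1,\dots,m_N,\kappa_1-1,\kappa_2-2,\dots)$$
is a permutation of $(\nu_i-i+N)_{i\ge1}$. Summing $\frac12(\,\cdot+\frac12)^2$ over a long initial segment of both sequences gives
$$\mathrm{ct}(\nu)+N|\nu|+\sigma_N=\mathrm{ct}(\kappa)+\tfrac12\sum_i(m_i+\tfrac12)^2.$$
This proves the identity on $s_\nu$. It extends to power series because $\Gamma$ is homogeneous for the grading $\deg p_d=d$, $\deg X_i=1$. ∎

## 4. An integral formula for the vertex

Let $\mathcal G_s$ be the formal Gaussian average in $u$ with variance $s$. Thus $\mathcal G_s(u^{2j})=(2j-1)!!\,s^j$, and odd moments vanish. The binomial series, applied to each monomial $f$, gives
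$$\mathcal G_{\hbar/(w+w')}(f)=(1+w'/w)^{1/2}\,\mathcal G_{\hbar/w}\big(fe^{-w'u^2/(2\hbar)}\big) \tag{11}$$
as power series in $w'$.

For $m\in\mathbb Z$ and $v=az^a-\epsilon$, define
$$I^a_m(z)=z^m\,\mathcal G_{\hbar/v}\Big(\exp\Big[(m+\tfrac12)u-\frac{z^a}{a\hbar}\sum_{j\ge3}\frac{(au)^j}{j!}\Big]\Big).$$
Each term is a rational multiple of $z^m(z^a/\hbar)^l(\hbar/v)^j$ with $2j\ge3l$. Consequently
$$I_m^a(z)=z^m\Big(1+\sum_{k\ge1}\hbar^k\sum_{l=0}^{2k}c_{m,k,l}\,\frac{z^{al}}{v^{k+l}}\Big),\qquad c_{m,k,l}\in\mathbb Q. \tag{12}$$
The coefficient of $\hbar^k$ in the bracket is regular at $z=0$ and is $O(z^{-ak})$ at infinity.

Let $\mathcal I^a_z$ be the linear map that sends $\prod_iU_i^{m_i}$ to $\prod_iI^a_{m_i}(z_i)$.

**Lemma 6.** *Put $C(z)=(\rho X/z)^{1/2}e^{f_0(z)/\hbar}$. Expanded at $z=0$,*
$$I^a_m(z)=C(z)\,T\big(X^me^{-X^a/(a\hbar)}\big).$$

*Proof.* Apply (11) with $w=-\epsilon$ and $w'=az^a$. The rearrangement is valid because, at each power of $z$, only finitely many factors $z^a/\hbar$ occur and the remaining sum converges $\hbar$-adically. We get
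$$I_m^a=\rho^{1/2}e^{z^a/(a\hbar)}\sum_{l\ge0}\frac{z^{m+al}}{l!\,(-a\hbar)^l}\;\mathcal G_\beta\big(e^{(m+al+1/2+z^a/\hbar)u}\big).$$
Since $\mathcal G_\beta(e^{su})=e^{\beta s^2/2}$, the last factor is
$$\exp\Big(\frac\beta2(m+al+\tfrac12)^2-(m+al+\tfrac12)\frac{z^a}\epsilon-\frac{z^{2a}}{2\epsilon\hbar}\Big).$$
Substituting $e^{-z^a/\epsilon}=X/z$ gives the claim. ∎

**Proposition 7.** *Let $\mathbf t=\hbar\sum_{i=1}^N\boldsymbol\xi(z_i)$. Expanded at $z_i=\infty$,*
$$\Delta(z)\,\mathcal V(\mathbf t;p)=e^{\beta K}\,\mathcal I^a_z\Big[\Delta(U)\exp\Big(-\frac{p_a}{a\hbar}-\sum_{d,i}\frac{p_d}dU_i^{-d}\Big)\Big]. \tag{13}$$

*Proof.* **Step 1: both sides are rational.** Let $\mathcal O=\mathbb K[z_i,(az_i^a-\epsilon)^{-1}:i\le N]$ and $\mathcal R=\mathcal O((\hbar))[z_1^{-1},\dots,z_N^{-1}]$.

The $(g,\ell)$ term of $F(\mathbf t-\hbar\mathbf e(p))$ carries the factor $\hbar^{2g-2+\ell}$ and involves only finitely many powers of $\psi$. Hence $F(\mathbf t-\hbar\mathbf e(p))\in\hbar\,\mathcal O[[\hbar,p]]$. By Lemma 4(5), the last term of (7) equals $-\sum_{d,i}p_d[X_i^{-d}]_{<0}/d$, whose coefficients are polynomials in the $z_i^{-1}$.

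Thus the left side of (13) is the expansion at infinity of an element of $\mathcal R[[p]]$. By (12), so is the right side. Expansion at zero embeds $\mathcal R$ in $\mathbb K((\hbar))[[z]][z_1^{-1},\dots,z_N^{-1}]$. It therefore suffices to compare these two elements at zero.

**Step 2: comparison at zero.** By Lemma 4(1),
$$\mathbf t-\hbar\mathbf e(p)=-N\hbar\mathbf 1-\hbar\mathbf e(p+[X]).$$
So $\log\mathcal V(\mathbf t;p)$ and $\log\mathcal V(-N\hbar\mathbf 1;p+[X])$ have the same stable part $F$. By (7) and Lemma 4(2), the first minus the second is
$$\sum_i\Big(\frac{f_0(z_i)}\hbar-\frac{Nz_i^a}\epsilon\Big)-\frac12\sum_{i,j}\langle\mathbf e_{X_i},\mathbf e_{X_j}\rangle_0-\sum_{d,i}\frac{p_d}d\Big([X_i^{-d}]_{<0}+(\mathbf 1|E_d)+\langle\mathbf e_{X_i},E_d\rangle_0\Big).$$
By Lemma 4(4), the last bracket is $X_i^{-d}$. By Lemma 4(3), the exponential of the middle term is
$$\frac{\Delta(X)}{\Delta(z)}\prod_i\rho_i^{1/2}(z_i/X_i)^{N-1/2}.$$
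Also $e^{-Nz_i^a/\epsilon}=(X_i/z_i)^N$. Combining these facts, and then using Lemmas 3 and 5, we obtain
$$\Delta(z)\mathcal V(\mathbf t;p)=\prod_iC(z_i)\cdot\Gamma\,\mathcal V(-N\hbar\mathbf 1;\cdot)=\prod_iC(z_i)\cdot e^{\beta K}\,T\,\Gamma\, e^{-p_a/(a\hbar)}.$$
Finally,
$$\Gamma e^{-p_a/(a\hbar)}=\Delta(X)\exp\Big(-\frac{p_a}{a\hbar}-\sum_{d,i}\frac{p_d}dX_i^{-d}\Big)\prod_ie^{-X_i^a/(a\hbar)}.$$
Applying Lemma 6 in each variable gives (13). ∎

## 5. Gluing the two vertices

**Proposition 8.** *Under the substitution (4),*
$$\Delta(\lambda)\Delta(\mu)\,Z=\mathcal I^a_\lambda\,\mathcal I^b_\mu\Big[\Delta(U)\Delta(W)\prod_{i,j}\Big(1-\frac Q{U_iW_j}\Big)\prod_ie^{-(Q/U_i)^b/(b\hbar)}\prod_je^{-(Q/W_j)^a/(a\hbar)}\Big]. \tag{14}$$
*Here $\mathcal I^a_\lambda$ acts on $U_1,\dots,U_N$, and $\mathcal I^b_\mu$ acts on $W_1,\dots,W_M$.*

*Proof.* Adjoin $\zeta$ to $\mathbb K$. Apply Proposition 7 with parameters $(b,-\epsilon,-\hbar)$ at the points $\zeta\mu_j$. Since $\zeta^b=-1$, the functions $\xi_m$ and $I_m$ become $\zeta^{-m}\xi^b_m(\mu_j)$ and $\zeta^mI^b_m(\mu_j)$. The resulting times are those of (4), and
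$$\Delta(\mu)\mathcal V^*(\mathbf t^*;p)=e^{\beta K}\,\mathcal I^b_\mu\Big[\Delta(W)\exp\Big(\frac{p_b}{b\hbar}-\sum_{d,j}\frac{p_d}d(\zeta W_j)^{-d}\Big)\Big].$$

Insert this and (13) into (8). Let $\nu'$ denote the conjugate partition. We have $\{s_\nu,s_\kappa\}=(-q)^{|\nu|}\delta_{\kappa,\nu'}$ and $\mathrm{ct}(\nu')=-\mathrm{ct}(\nu)$. Hence the two operators $e^{\beta K}$ cancel. The pairing of the two remaining exponentials is
$$\exp\Big(-\sum_d\frac{Q^d}d\Big(\frac{\delta_{d,a}}\hbar+\sum_iU_i^{-d}\Big)\Big(\frac{\delta_{d,b}}\hbar+\sum_jW_j^{-d}\Big)\Big).$$
The case $N=M=0$ gives $Z_\emptyset=\exp(-\delta_{a,b}Q^a/(a\hbar^2))$. The other terms give the three products in (14). ∎

By (2) and (12), both sides of (14) are Laurent series in $\lambda^{-1},\mu^{-1}$ whose coefficients are polynomials in $\epsilon,Q,\hbar^{\pm1}$. We may therefore give these parameters numerical values, including $\epsilon=0$.

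## 6. Proof of Theorem 1

From now on, $\hbar>0$ and $\epsilon\in\mathbb R$ are fixed. Put $h_a(u)=(e^{au}-1-au)/a$.

**Lemma 9.** *Let $P$ be a nonconstant real polynomial with $P(0)=0$ and positive leading coefficient. Write $U=ze^u$. For $m\in\mathbb Z$, as $z\to+\infty$,*
$$\sqrt{\frac v{2\pi\hbar}}\int_{\mathbb R}U^m\exp\Big(\frac u2+\frac{\epsilon u^2/2-z^ah_a(u)-P(1/U)}\hbar\Big)du\ \sim\ \mathcal I^a_z\big[U^me^{-P(1/U)/\hbar}\big].$$

*Proof.* There is $c>0$ such that $h_a(u)\ge c$ for $|u|\ge1$.

For $u\ge1$ and $z\ge1$, the function $P(1/U)$ is bounded, and $z^ah_a\ge c(z^a-1)+h_a$. Since $h_a$ grows exponentially, this part of the integral is $O(z^me^{-cz^a/\hbar})$.

For $u\le-1$, put $y=u+\log z$. For a suitable constant $c_1$, the integrand is at most
$$z^m\exp\big(-cz^a/\hbar+c_1\log^2z+c_1y^2-P(e^{-y})/\hbar\big).$$
Since $P(e^{-y})$ grows exponentially as $y\to-\infty$, the integral over $y\le\log z$ is at most $\exp(-cz^a/\hbar+O(\log^2z))$. Both tails are thus smaller than every power of $z^{-1}$.

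On $[-1,1]$, expand $e^{-P(1/U)/\hbar}$ in powers of $1/U$, with a uniform remainder. To each term apply Laplace's method with large parameter $z^a$. The phase $h_a$ has a unique minimum at $0$, and $h_a''(0)=a$. The term $U^j$ gives
$$z^j\Big(\frac v{az^a}\Big)^{1/2}\mathcal G_{\hbar/(az^a)}\Big(\exp\Big[(j+\tfrac12)u+\frac{\epsilon u^2}{2\hbar}-\frac{z^a}\hbar\Big(h_a(u)-\frac{au^2}2\Big)\Big]\Big).$$
By (11) with $w=az^a$ and $w'=-\epsilon$, this is the expansion of $I^a_j$ at infinity. ∎

*Proof of Theorem 1(a).* Apart from $e^{-\mathrm{Tr}V(Y)/\hbar}$, the integrand and density in (3) are $O(e^{c\sum|y_i|})$ for some $c$. The potential $V$ grows exponentially in both directions, so $\mathcal J$ converges absolutely.

The Harish-Chandra–Itzykson–Zuber formula states
$$\int e^{\mathrm{Tr}(AY)/\hbar}\,d\Omega=\hbar^{\binom n2}\Big(\prod_{k=1}^{n-1}k!\Big)\frac{\det(e^{x_iy_j/\hbar})}{\Delta(x)\Delta(y)}.$$
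Expanding the determinant and using antisymmetry gives
$$\mathcal J=\frac{\hbar^{\binom n2}}{(2\pi)^{n/2}\Delta(x)}\int_{\mathbb R^n}\prod_{i<j}2\sinh\frac{y_i-y_j}2\;\prod_ie^{(N-M)y_i/2}\,e^{(x_iy_i-V(y_i))/\hbar}\,dy. \tag{15}$$

Put $y_i=\eta_i+u_i$ for $i\le N$, and $y_i=\eta_i-u_i$ for $i>N$. Set
$$U_i=e^{y_i}=\lambda_ie^{u_i},\qquad W_j=Qe^{-y_{N+j}}=\mu_je^{u_{N+j}}.$$
Splitting the pairs $i<j$ according to the two blocks gives
$$\prod_{i<j}2\sinh\frac{y_i-y_j}2\prod_ie^{(N-M)y_i/2}=\frac{(-1)^{\binom M2}}{Q^{M^2/2}}\,\Delta(U)\Delta(W)\prod_{i,j}\Big(1-\frac Q{U_iW_j}\Big)\prod_{i=1}^nz_i^{1/2}e^{u_i/2}.$$
The table in §1.3 gives
$$x_iy_i-V(y_i)=S_i+\frac{\epsilon u_i^2}2-\begin{cases}\lambda_i^ah_a(u_i)+(Q/U_i)^b/b,&i\le N,\\ \mu_j^bh_b(u_i)+(Q/W_j)^a/a,&i=N+j.\end{cases}$$

Now expand the Laurent polynomial $\Delta(U)\Delta(W)\prod(1-Q/(U_iW_j))$. Then (15) becomes a finite sum of products of the integrals in Lemma 9. After collecting constants, we find that $\Delta(\lambda)\Delta(\mu)\mathcal J/\mathcal N$ has the right side of (14) as its asymptotic expansion. On the chosen ray, $\Delta(\lambda)\Delta(\mu)$ is a nonzero constant times a power of $R$. Dividing by it proves (a). ∎

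*Proof of Theorem 1(b).* At infinity,
$$\xi^a_{ak+\gamma}(z)=z^{-ak-\gamma}\big(1+O(z^{-a})\big)\prod_{j=0}^{k-1}\Big(j+\frac\gamma a\Big).$$
So, up to terms of higher degree, (4) sends $t_m$ and $t^*_m$ to nonzero multiples of $\sum_i\lambda_i^{-m}$ and $\sum_j\mu_j^{-m}$. For $m\le\min(N,M)$ these power sums are algebraically independent. The substitution is therefore injective modulo terms of weight greater than $\min(N,M)$. ∎

**Example.** Take $a=b=1$, so $q=-Q$. For $(N,M)=(1,0)$, formula (14) reads $Z=\sum_l(q/\hbar)^lI_{-l}(\lambda)/l!$. Direct expansion gives
$$I_0=1+\hbar\Big(\frac{\epsilon^2}6\xi_1^3-\frac1{24}\xi_1+\frac\epsilon{24}\xi_2\Big)+O(\hbar^2).$$
This agrees with the degree zero values
$$\langle\tau_0([0])^3\rangle_{0,0}=\epsilon^2,\qquad \langle\tau_0([0])\rangle_{1,0}=-\tfrac1{24},\qquad\langle\tau_1([0])\rangle_{1,0}=\tfrac\epsilon{24}.$$

The coefficient of $q/\hbar$ in $\log Z$ is $1/\lambda=\sum_k(-\epsilon)^k\xi_{k+1}(\lambda)$. Hence $\langle\tau_k([0])\rangle_{0,1}=(-\epsilon)^k$. The case $(N,M)=(0,1)$ similarly gives $\langle\tau_k([\infty])\rangle_{0,1}=\epsilon^k$. By (1), we recover the non-stationary invariant $\langle\tau_1(1)\rangle_{0,1}=-2$.

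## 7. The relative theory

Consider the equivariant theory of $\mathbb P^1_{a,1}$ relative to $\infty$, with labelled contact points of orders $\nu_i$. Put
$$Z^{\rm rel}(\mathbf t;s)=\exp\sum_{g,\nu}\sum_{\ell\ge1}\frac{\hbar^{2g-2}\prod_is_{\nu_i}}{\ell!\,|\mathrm{Aut}\,\nu|}\langle\mathbf t^{\otimes\ell}\,|\,\nu\rangle_g^{\rm rel}.$$

**Theorem 10.** *Let $s_1,\dots,s_b$ be real with $s_b<0$, and let $s_k=0$ for $k>b$. In (3), take $M=0$ and replace the potential by*
$$V(y)=\frac{e^{ay}}a-\sum_{k=1}^b\frac{s_ke^{-ky}}k-\frac{\epsilon y^2}2.$$
*Then $\mathcal J$ converges absolutely, and $\mathcal J/\mathcal N\sim Z^{\rm rel}(\mathbf t;s)$ with $t_m$ as in (4).*

*Proof.* Put $p_d=-s_d/\hbar$, treating these as formal variables at first. Use relative localization [GV] with disconnected domains. The insertions vanish at $\infty$, so all markings lie over $0$. The fixed loci with unexpanded target contribute $\mathcal V(\mathbf t;p)$.

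An expanded target attaches a rubber map with profiles $\kappa$ and $\nu$. The gluing factor is $\mathfrak z_\kappa=|\mathrm{Aut}\,\kappa|\prod\kappa_i$, and the normal factor is $1/(-\epsilon-\Psi)$, where $\Psi$ is the target cotangent class. The rubber space has virtual dimension $r-1$, where $r$ is the number of simple branch points. With unlabelled contact points, $\int\Psi^{r-1}=H^\bullet_r(\kappa,\nu)/r!$, where $H_r^\bullet$ is the disconnected double Hurwitz number [LLZ, §5].

Attaching the rubber raises $2g-2$ plus the number of contact points by $r$, which gives a factor $(-\hbar)^r$. By Frobenius' formula, $K^rp_\kappa=\mathfrak z_\kappa\sum_\nu H_r^\bullet(\kappa,\nu)p_\nu$. So the rubber acts by $(\hbar K/\epsilon)^r/r!$, and the total contribution is $e^{-\beta K}\mathcal V(\mathbf t;p)$.

Divide by the value at $\mathbf t=0$ and apply Proposition 7:
$$\Delta(\lambda)Z^{\rm rel}=\mathcal I^a_\lambda\Big[\Delta(U)\exp\sum_{k,i}\frac{s_k}{k\hbar}U_i^{-k}\Big].$$
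Each coefficient on the right is polynomial in $\epsilon$, $\hbar^{\pm1}$ and the $s_k$, so we may specialize. The argument of Section 6, with $P(w)=-\sum_ks_kw^k/k$, completes the proof. ∎
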